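\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\real}{\mathbb{R}}
\newcommand{\cplx}{\mathbb{C}}
\newcommand{\hfr}{\mathfrak{h}}
\newcommand{\pfr}{\mathfrak{p}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\sscr}{\mathscr{S}}
\newcommand{\escr}{\mathscr{E}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{Id}}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{subsection}
\newtheorem*{theorem*}{Theorem}

\begin{document}

\title{A Direct Construction of the Dunkl Weight Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shelley-Abrahamson's theorem that the Gaussian
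pairing on a standard module for the rational Cherednik algebra of a finite
Coxeter group is represented by a matrix-valued tempered distribution,
holomorphic in the parameter. The distribution is defined for all parameters
at once by its Hermite coefficients, whose growth is controlled by a
first-order recursion. Its regularity, and the braid group invariance of its
values, are then deduced from the equations it satisfies. Neither resolution
of singularities nor the representation theory of Hecke algebras is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $W$ be a finite Coxeter group with real reflection representation
$\hfr_\real$ and complexification $\hfr$, and let $\pfr$ be the space of
conjugation-invariant complex functions on the reflections in $W$. Each
$c \in \pfr$ determines a rational Cherednik algebra $H_c(W,\hfr)$ \cite{EG},
and each irreducible representation $\lambda$ of $W$ determines a standard
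module $\Delta_c(\lambda) = \cplx[\hfr] \otimes \lambda$. Cherednik's Gaussian
pairing $\gamma_{c,\lambda}$ between $\Delta_c(\lambda)$ and
$\Delta_{\bar c}(\lambda)$ is defined algebraically \cite[Definition 4.5]{ES}.
The coordinate functions are self-adjoint for it, so one expects it to be an
integral against a weight. This paper gives a new proof of the following
result of Shelley-Abrahamson \cite{SA}.

\begin{theorem*}
Exactly one holomorphic family $(K_{c,\lambda})_{c \in \pfr}$ of tempered
distributions on $\hfr_\real$ with values in $\End_\cplx(\lambda)$ satisfies
$$\gamma_{c,\lambda}(P,Q) = \int_{\hfr_\real} Q(x)^\dagger K_{c,\lambda}(x)
P(x) e^{-|x|^2/2}\,dx \qquad (P, Q \in \cplx[\hfr] \otimes \lambda).$$
\end{theorem*}

The family $K_{c,\lambda}$ is called the \emph{Dunkl weight function}. The full
theorem \cite[Theorem 4.3.1]{SA} also describes its singularities, and asserts
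that its values off the reflection hyperplanes are invariant under the
monodromy of the Knizhnik-Zamolodchikov (KZ) connection. We prove all of this;
see Theorem \ref{main}.

For trivial $\lambda$ the weight is a normalized power of the discriminant,
which Etingof \cite{E} continued to all $c$ by Bernstein's theorem. Dunkl
\cite{D1,D2} computed it for two-dimensional representations of dihedral
groups and small real $c$. The only general proof we know is that of
\cite{SA}. It starts from a monodromy-invariant pairing, obtained from the
semisimplicity of the Hecke algebra for small $c$, and spreads it out by the KZ
equations. It then identifies the resulting integral with a multiple of
$\gamma_{c,\lambda}$ by estimating boundary terms, continues the normalizing
factor in $c$, and extends the function across the hyperplanes by solving the
KZ equations in normal crossing charts on the De Concini-Procesi model.

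We argue in the opposite direction. The pairing already prescribes the integral
of $K_{c,\lambda}e^{-|x|^2/2}$ against each Hermite polynomial, so existence is
a question about the growth of these integrals. Let $a_n$ be the norm of the
prescribed functional on polynomials of degree at most $n$ in Gaussian $L^2$.
Our main observation is that
$$a_n^2 \leq \Big(1 + \frac{4|c|_1^2}{n}\Big)a_{n-1}^2, \qquad
|c|_1 := \sum_s |c_s|.$$
The reason is that a divided difference operator has norm at most $2$ on the
Hermite polynomials of any one degree. Thus $a_n$ grows polynomially, for every
$c$. This produces the distribution, correctly normalized and holomorphic in
$c$, and the intersections of the hyperplanes never have to be examined.

Several ingredients come from earlier work. Dunkl \cite{D3} likewise begins
with expansion coefficients: he builds a matrix measure on the torus, in type
$A$, from its Fourier coefficients, finds recursions for them, and afterwards
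derives a differential system. There, existence comes from positivity and
Bochner's theorem, and so requires a restricted parameter. The differential
equations and homogeneity of $K_{c,\lambda}$ appear as necessary conditions in
\cite[Section 4.3]{SA}. The link between braid group invariance and the
behavior at a wall is from \cite[Section 4.4]{SA}, which builds on
\cite[Section 5]{D1}. We prove what we need of these facts. Comparing a
functional with the Gaussian by inverting the Ornstein-Uhlenbeck operator is
a familiar device in Stein's method; see \cite{BCX} for a perturbative version.

The paper has three further sections. Section \ref{background} fixes notation
and states the standard results that we use. Section \ref{weight} contains the
full theorem and its proof. Section \ref{remarks} comments on the constants
obtained.

\section{Background and Definitions}\label{background}

\subsection{Standard Modules}

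Give $\hfr_\real$ a $W$-invariant inner product, with orthonormal basis
$y_1,\dots,y_l$ and coordinates $x_1,\dots,x_l$. Let $S \subset W$ be the set
of reflections. For $s \in S$ choose a unit normal $\alpha_s$ to its
hyperplane, and regard $\alpha_s$ also as a linear function. Put
$\delta = \prod_{s \in S}\alpha_s$, and let $\hfr_{reg}$ and
$\hfr_{\real,reg}$ be the loci $\delta \neq 0$ in $\hfr$ and $\hfr_\real$. We
write $\partial_i$ and $\partial_s$ for the derivatives along $y_i$ and
$\alpha_s$, and
$$A_s\phi = \frac{\phi - \phi \circ s}{\alpha_s}$$
for the divided difference. Fix an irreducible representation $\lambda$ of $W$
with an invariant inner product $(v,v') \mapsto v'^\dagger v$. Reflections act
on $\lambda$ by self-adjoint involutions.

On $\Delta_c(\lambda) = \cplx[\hfr] \otimes \lambda$, the algebra
$H_c(W,\hfr)$ acts through multiplication by polynomials, the diagonal action
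of $W$, and the Dunkl operators
$$D_y = \partial_y - \sum_{s \in S} c_s\alpha_s(y)\, A_s \otimes s,
\qquad D_i := D_{y_i}.$$
The Dunkl operators commute and satisfy $wD_yw^{-1} = D_{wy}$ and
$[D_j,x_i] = \delta_{ij} - 2\sum_s c_s\alpha_s(y_i)\alpha_s(y_j)s$; see
\cite{EM}.

\subsection{The Gaussian Pairing}

Let $\bar c$ be the complex conjugate of $c$, denoted $c^\dagger$ in \cite{SA}.
The \emph{contravariant pairing} $\beta_c$ is the unique sesquilinear pairing
$\Delta_c(\lambda) \times \Delta_{\bar c}(\lambda) \to \cplx$ that extends the
inner product on $\lambda$ and satisfies
$$\beta_c(x_iP,Q) = \beta_c(P,D_iQ), \qquad \beta_c(D_iP,Q) = \beta_c(P,x_iQ).$$
Each Dunkl operator here has the parameter of the module on which it acts. The
first relation gives $\beta_c(P,v) = v^\dagger P(0)$ for $v \in \lambda$, and
uniqueness gives $\beta_{\bar c}(Q,P) = \overline{\beta_c(P,Q)}$.

The operator $\mathbf{f} = \frac12\sum_i D_i^2$ lowers degrees and commutes
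with $W$. The \emph{Gaussian pairing} is
$$\gamma_{c,\lambda}(P,Q) = \beta_c(e^{\mathbf f}P, e^{\mathbf f}Q).$$
Since $s$ anticommutes with $D_{\alpha_s}$, we have
$[\mathbf f,x_i] = D_i - \sum_s c_s\alpha_s(y_i)(D_{\alpha_s}s + sD_{\alpha_s})
= D_i$. This yields the well-known identity
\begin{equation}\label{exp}
e^{\mathbf f}x_i = (x_i + D_i)e^{\mathbf f}.
\end{equation}

\subsection{The KZ Functor}\label{KZ}

The KZ connection on the trivial bundle $\hfr_{reg} \times \lambda$ is
$$\nabla_c = d + \Omega_c, \qquad
\Omega_c = \sum_{r \in S} c_r\frac{d\alpha_r}{\alpha_r}(1 - r).$$
It is flat and $W$-equivariant. Let $x_0 \in \hfr_{\real,reg}$ lie in the open
chamber $\ccal$. The representation $KZ_{x_0}(\Delta_c(\lambda))$ of the braid
group $B_W = \pi_1(\hfr_{reg}/W,x_0)$ is the monodromy representation on the
flat sections over $\ccal$ \cite{GGOR}. We identify it with $\lambda$ by
evaluating sections at $x_0$.

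The group $B_W$ is generated by elements $T_s$, one for each reflection $s$ in
a wall of $\ccal$ \cite{B}, which act as follows. Let $b$ be any point of the
open face of $\ccal$ in that wall, and let $\alpha = \pm\alpha_s$ point into
$\ccal$. Continue a flat section $u$ along a small half circle
$b + \epsilon e^{i\theta}\alpha$, $0 \leq \theta \leq \pi$, to a flat section
$\tilde u$ over $s\ccal$. Then
\begin{equation}\label{Ts}
(T_su)(x) = s\,\tilde u(sx).
\end{equation}
The result is independent of $b$. (Some conventions replace $T_s$ by its
inverse, which does not affect invariance of a pairing.) Solutions of linear
differential equations depend holomorphically on parameters, so the operator
$T_{s,c} \in GL(\lambda)$ by which $T_s$ acts is entire in $c$.

\subsection{Reminder on Analysis}\label{analysis}

We write $\sscr$ for the Schwartz space of $\hfr_\real$, and
$\langle K,\phi\rangle$ or $\int K\phi\,dx$ for the value of a distribution on
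a test function. A family $K_c$ of tempered distributions is
\emph{holomorphic} if $\langle K_c,\phi\rangle$ is holomorphic in $c$ for each
$\phi \in \sscr$. We use the following textbook facts.

\smallskip
\emph{Hermite polynomials.} Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner
product and norm on $\lambda$-valued functions given by the measure
$(2\pi)^{-l/2}e^{-|x|^2/2}dx$. The adjoint of $\partial_i$ is
$x_i - \partial_i$. The polynomials of degree at most $n$ form an orthogonal
sum $\hcal_0 \oplus \dots \oplus \hcal_n$, where $\hcal_j$ is the eigenspace
with eigenvalue $j$ of the Ornstein-Uhlenbeck operator
$$\lcal = \sum_i (x_i - \partial_i)\partial_i.$$
Derivatives map $\hcal_n$ to $\hcal_{n-1}$. For each $a > 0$, the space
$\cplx[\hfr]e^{-a|x|^2}$ is dense in $\sscr$ \cite[Theorem V.13]{RS}.

\smallskip
\emph{Sobolev spaces.} For any integer $j$, a distribution that lies in
$H^j_{loc}$ together with its first derivatives lies in $H^{j+1}_{loc}$. A
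function in $H^1$ of a box agrees almost everywhere with one that is absolutely
continuous on almost every segment parallel to a given edge
\cite[Section 4.9.2]{EvG}.

\smallskip
\emph{The Frobenius method.} Let $X(z)$ be a matrix function holomorphic near
$0 \in \cplx$, and suppose that no two eigenvalues of $X(0)$ differ by a
nonzero integer. Then there is a unique holomorphic germ $G$ with $G(0) = \id$
such that $G(z)z^{X(0)}$ solves $zF' = XF$ \cite[Section 5]{W}.

\section{The Dunkl Weight Function}\label{weight}

\subsection{Statement of the Theorem}

\begin{theorem}[{\cite[Theorem 4.3.1]{SA}}]\label{main}
Let $W$ be a finite Coxeter group and $\lambda$ an irreducible representation
of $W$. There is a unique holomorphic family $K_c = K_{c,\lambda}$,
$c \in \pfr$, of $\End_\cplx(\lambda)$-valued tempered distributions on
$\hfr_\real$ such that
\begin{equation}\label{formula}
\gamma_{c,\lambda}(P,Q) = \int_{\hfr_\real} Q(x)^\dagger K_c(x)P(x)
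e^{-|x|^2/2}\,dx
\end{equation}
for all $c \in \pfr$ and $P,Q \in \cplx[\hfr] \otimes \lambda$. It has the
following properties.

(i) For each $M > 0$ there is an integer $N \geq 0$ such that, whenever
$|c|_1 \leq M$, the distribution $\delta^NK_c$ is given by a function that is
analytic on $\hfr_{\real,reg}$ and locally square integrable, hence locally
integrable, on $\hfr_\real$. If $M < 1/4$, one can take $N = 0$.

(ii) For all $c \in \pfr$ and $x_0 \in \hfr_{\real,reg}$, the pairing
$$KZ_{x_0}(\Delta_c(\lambda)) \times KZ_{x_0}(\Delta_{\bar c}(\lambda)) \to \cplx,
\qquad (v,v') \mapsto v'^\dagger K_c(x_0)v,$$
is $B_W$-invariant. It is Hermitian when $c$ is real.
\end{theorem}

\begin{remark}\label{unique}
By the density of $\cplx[\hfr]e^{-|x|^2/2}$ in $\sscr$, at most one tempered
distribution satisfies \eqref{formula} for a given $c$. As
$\gamma_{\bar c,\lambda}(Q,P) = \overline{\gamma_{c,\lambda}(P,Q)}$, it follows
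that $K_{\bar c} = K_c^\dagger$. This settles uniqueness and the last assertion
of (ii).
\end{remark}

We prove the basic estimate in Section \ref{key}, construct $K_c$ in Section
\ref{existence}, and establish (i) and (ii) in Sections \ref{regularity} and
\ref{braid}.

\subsection{A Key Estimate}\label{key}

Define a linear map
$$E_c : \cplx[\hfr] \otimes \lambda \to \lambda, \qquad
E_c(P) = (e^{\mathbf f}P)(0).$$
It commutes with $W$, is the identity on $\lambda$, and is polynomial in $c$
for each fixed $P$. By \eqref{exp} and contravariance, each $x_i$ is
self-adjoint for $\gamma_{c,\lambda}$. Hence, for a scalar polynomial $q$ and
$v \in \lambda$,
\begin{equation}\label{gammaE}
\gamma_{c,\lambda}(P,qv) = \gamma_{c,\lambda}(\bar qP,v) = v^\dagger E_c(\bar qP),
\end{equation}
where $\bar q$ has the conjugate coefficients. Identity \eqref{exp} also gives
$e^{\mathbf f}(x_i - D_i) = x_ie^{\mathbf f}$, so that
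\begin{equation}\label{kill}
E_c\big((x_i - D_i)P\big) = 0.
\end{equation}
Replacing $P$ by $\partial_iP$ and summing over $i$, we obtain the recursion
\begin{equation}\label{rec}
E_c(\lcal P) = -E_c(R_cP), \qquad
R_c := \sum_{s \in S} c_s\, A_s\partial_s \otimes s.
\end{equation}
Note that $R_c$ lowers degrees.

\begin{lemma}\label{hardy}
For $P \in \cplx[\hfr] \otimes \lambda$ we have:

(a) $\|A_sP\| \leq 2\|P\|$ and $\|R_cP\| \leq 2|c|_1\sqrt n\,\|P\|$, if
$P \in \hcal_n$;

(b) $\|A_sP\| \leq 4\|\partial_sP\|$ and $\|R_cP\| \leq 4|c|_1\|\lcal P\|$, in
general.
\end{lemma}

\begin{proof}
Let $f = \frac12(P - P \circ s)$ and $g = f/\alpha_s$, so that $A_sP = 2g$.
Composition with $s$ is unitary, commutes with $\lcal$ and anticommutes with
$\partial_s$. Thus $\|f\| \leq \|P\|$ and
$\|\partial_sf\| \leq \|\partial_sP\|$, and $f \in \hcal_n$ if $P \in \hcal_n$.
The product rule and integration by parts give, respectively,
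$$(\partial_sf,g) = \|g\|^2 + (\partial_sg,f), \qquad
(g,\partial_sf) = \|f\|^2 - (\partial_sg,f).$$
The two left sides are complex conjugates. If $f \in \hcal_n$, then
$(\partial_sg,f) = 0$ because $\deg \partial_sg < n$, and so $\|g\| = \|f\|$.
In general, adding the two identities gives Hardy's inequality
$\|g\| \leq 2\|\partial_sf\|$. This proves both bounds on $A_s$.

For $P \in \hcal_n$ we have $\partial_sP \in \hcal_{n-1}$ and
$\|\partial_sP\|^2 \leq \sum_i\|\partial_iP\|^2 = (\lcal P,P) = n\|P\|^2$. By
orthogonality of the $\hcal_n$, it follows that
$\|\partial_s^2P\| \leq \|\lcal P\|$ for every $P$. The bounds on $R_c$ now
follow by applying those on $A_s$ to $\partial_sP$.
\end{proof}

\begin{proposition}\label{bound}
For each $M > 0$ there are an integer $k \geq 0$ and a constant $C$ such that
$$|E_c(P)| \leq C\,\|(1 + \lcal)^kP\|$$
for all $P \in \cplx[\hfr] \otimes \lambda$ and $|c|_1 \leq M$. If $M < 1/4$,
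one can take $k = 0$.
\end{proposition}

\begin{proof}
Let $a_n$ be the operator norm of $E_c$ on the finite-dimensional space of
polynomials of degree at most $n$. Then $a_0 = 1$. For $n \geq 1$, write such a
polynomial as $P = P' + P''$, with $\deg P' < n$ and $P'' \in \hcal_n$. By
\eqref{rec}, $E_c(P) = E_c(P' - \frac1nR_cP'')$, and the new argument has degree
less than $n$. Lemma \ref{hardy}(a) and the Cauchy-Schwarz inequality give
$$|E_c(P)| \leq a_{n-1}\Big(\|P'\| + \frac{2|c|_1}{\sqrt n}\|P''\|\Big)
\leq a_{n-1}\Big(1 + \frac{4|c|_1^2}{n}\Big)^{1/2}\|P\|.$$
Choose an integer $m \geq 4M^2$. Then $a_n^2 \leq (1 + \frac1n)^ma_{n-1}^2$,
whence $a_n^2 \leq (n+1)^m$. For $P = \sum_n P_n$ with $P_n \in \hcal_n$ we
conclude that
$$|E_c(P)| \leq \sum_n a_n\|P_n\| \leq
\Big(\sum_{n \geq 0}(n+1)^{m-2k}\Big)^{1/2}\|(1 + \lcal)^kP\|,$$
and the series converges for $k = m + 1$.

Now suppose $M < 1/4$. A polynomial of degree at most $n$ is an orthogonal sum
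$P = v + \lcal Q$, with $v \in \lambda$ and $\deg Q \leq n$. By \eqref{rec} and
Lemma \ref{hardy}(b),
$$|E_c(P)| = |v - E_c(R_cQ)| \leq |v| + 4Ma_n\|\lcal Q\| \leq (1 + 4Ma_n)\|P\|.$$
Hence $a_n \leq (1 - 4M)^{-1}$ for all $n$.
\end{proof}

\subsection{Existence of the Tempered Distribution}\label{existence}

Let $\escr = e^{|x|^2/4}\sscr$, with the topology transported from $\sscr$.
Both $\cplx[\hfr]$ and $C_c^\infty(\hfr_\real)$ are dense in $\escr$. The group
$W$ and all polynomial differential operators act continuously on $\escr$, and
$\|\cdot\|$ is continuous on $\escr \otimes \lambda$.

The operator $A_s$ is continuous on $C_c^\infty(\hfr_\real)$ and on $\sscr$.
This follows from its definition where $|\alpha_s(x)| \geq 1$, and from
$A_s\phi(x) = \int_0^2(\partial_s\phi)(x - u\alpha_s(x)\alpha_s)\,du$ where
$|\alpha_s(x)| \leq 1$. It commutes with multiplication by $e^{|x|^2/4}$, so it
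is continuous on $\escr$ too.

By Proposition \ref{bound}, $E_c$ therefore extends continuously to
$\escr \otimes \lambda$. The extension commutes with $W$, and satisfies
\eqref{kill} and the bound in the proposition. That bound is locally uniform in
$c$, so for each $\psi \in \escr \otimes \lambda$ the function
$c \mapsto E_c(\psi)$ is a locally uniform limit of polynomials, and is entire.

Define an $\End_\cplx(\lambda)$-valued distribution $K_c$ by
\begin{equation}\label{defK}
\langle K_c,\phi\rangle v = E_c(e^{|x|^2/2}\phi\,v)
\qquad (\phi \in C_c^\infty(\hfr_\real),\ v \in \lambda).
\end{equation}
Then $\langle K_c,\phi\rangle$ is entire in $c$. Moreover, with $M$ and $k$ as
in Proposition \ref{bound}, for each compact set $Z$ there is a constant $C_Z$
such that
\begin{equation}\label{order}
|\langle K_c,\phi\rangle| \leq C_Z\|\phi\|_{H^{2k}}
\qquad (\operatorname{supp}\phi \subset Z,\ |c|_1 \leq M).
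\end{equation}
In particular $K_c \in H^{-2k}_{loc}$.

\begin{lemma}\label{equations}
Write $K = K_c$, and for $s \in S$ define a distribution $K^s$ by
$\langle K^s,\phi\rangle = \langle K,A_s\phi\rangle s$. The following hold on
all of $\hfr_\real$:

(a) $K \circ s = sKs$;

(b) $\partial_yK = -\sum_{s \in S} c_s\alpha_s(y)K^s$ for $y \in \hfr_\real$;

(c) $\alpha_sK^s = sK + Ks$;

(d) $sK^s = K^ss$.
\end{lemma}

\begin{proof}
Part (a) holds because $E_c$ commutes with $W$. For (b), we have
$$(D_i - x_i)(e^{|x|^2/2}\phi v) = e^{|x|^2/2}D_i(\phi v),$$
so \eqref{kill} gives
$\langle K,\partial_i\phi\rangle = \sum_s c_s\alpha_s(y_i)\langle K,A_s\phi\rangle s$.
Part (c) follows from (a) and $A_s(\alpha_s\phi) = \phi + \phi \circ s$. Part
(d) follows from (a) and the $s$-invariance of $A_s\phi$.
\end{proof}

\begin{proposition}\label{tempered}
The distributions $K_c$ are homogeneous and tempered, form a holomorphic
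family, and satisfy \eqref{formula}.
\end{proposition}

\begin{proof}
The central element $\sum_s c_ss$ acts on $\lambda$ by a scalar $\kappa$, linear
in $c$. By Lemma \ref{equations}(b) and (c),
$$\sum_i x_i\partial_iK_c = -\sum_s c_s(sK_c + K_cs) = -2\kappa K_c.$$
This is Euler's equation, so
$\langle K_c,\phi(\cdot/t)\rangle = t^{l-2\kappa}\langle K_c,\phi\rangle$ for
$t > 0$.

We now use the usual argument that homogeneous distributions are tempered
(compare \cite[Theorem 7.1.18]{H}). Take $\chi_0 \in C_c^\infty(\hfr_\real)$
equal to $1$ near $0$, and put $\chi(x) = \chi_0(x) - \chi_0(2x)$. Then
$1 = \chi_0(x) + \sum_{j \geq 1}\chi(2^{-j}x)$, so for compactly supported
$\phi$,
$$\langle K_c,\phi\rangle = \langle K_c,\chi_0\phi\rangle +
\sum_{j \geq 1}2^{j(l-2\kappa)}\big\langle K_c,\chi\cdot\phi(2^j\,\cdot)\big\rangle.$$
The support of $\chi$ is compact and avoids $0$. Hence, for every $p > 0$, the
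norm $\|\chi\cdot\phi(2^j\,\cdot)\|_{H^{2k}}$ is at most $2^{-jp}$ times a
Schwartz seminorm of $\phi$ that is independent of $j$. By \eqref{order}, the
series converges for every $\phi \in \sscr$, uniformly for $|c|_1 \leq M$, and
its sum is continuous in $\phi$. Its terms are entire in $c$. So $K_c$ is a
holomorphic family of tempered distributions.

By \eqref{defK}, $\langle K_c,e^{-|x|^2/2}\psi\rangle v = E_c(\psi v)$ for
$\psi \in C_c^\infty(\hfr_\real)$. Both sides are now continuous in
$\psi \in \escr$, so the identity holds for polynomials $\psi$. Together with
\eqref{gammaE}, this is \eqref{formula}.
\end{proof}

\subsection{Regularity}\label{regularity}

On $\hfr_{\real,reg}$, Lemma \ref{equations}(b) and (c) become
\begin{equation}\label{twosided}
dK_c = -\sum_{r \in S} c_r\frac{d\alpha_r}{\alpha_r}(rK_c + K_cr).
\end{equation}
Let $\rho_c = \prod_{r \in S}|\alpha_r|^{2c_r}$ on $\hfr_{\real,reg}$.

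\begin{lemma}\label{analytic}
The distribution $K_c$ is an analytic function on $\hfr_{\real,reg}$, and
$K_c(x_0)$ is entire in $c$ for each $x_0 \in \hfr_{\real,reg}$. If $u$ and $u'$
are flat sections of $\nabla_c$ and $\nabla_{\bar c}$ over a chamber, then
$\rho_c\,u'^\dagger K_cu$ is constant on that chamber.
\end{lemma}

\begin{proof}
Let $\ccal$ be the chamber of $x_0$, and let $F_c : \ccal \to GL(\lambda)$ solve
$dF_c = -\Omega_cF_c$ with $F_c(x_0) = \id$. Both $F_c$ and
$F_{\bar c}^\dagger$ are analytic in $x$ and entire in $c$, and
$dF_{\bar c}^\dagger = -F_{\bar c}^\dagger\Omega_c$. Equation \eqref{twosided}
says that $d(\rho_cK_c) = \Omega_c\rho_cK_c + \rho_cK_c\Omega_c$. Thus the
distribution $\rho_cF_{\bar c}^\dagger K_cF_c$ has zero derivative on $\ccal$,
and is a constant matrix. This proves the first and last assertions.

Choose $\phi \in C_c^\infty(\ccal)$ with integral $1$. Then
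$$\rho_c(x_0)K_c(x_0) = \langle \rho_cF_{\bar c}^\dagger K_cF_c,\phi\rangle.$$
The right side is separately holomorphic in the parameter of $K_c$ and in the
parameter of the smooth factors. By Hartogs' theorem it is entire in $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By Lemma \ref{equations}(b) and (c), for $n \geq 0$ we have on all of
$\hfr_\real$
$$\partial_y(\delta^{n+1}K_c) = (n+1)(\partial_y\delta)\,\delta^nK_c -
\sum_{s \in S} c_s\alpha_s(y)\frac{\delta}{\alpha_s}
\big(s\,\delta^nK_c + \delta^nK_c\,s\big).$$
The coefficients $\delta/\alpha_s$ are polynomials. So
$\delta^nK_c \in H^j_{loc}$ implies $\delta^{n+1}K_c \in H^{j+1}_{loc}$.
Starting from \eqref{order}, we find that $\delta^{2k}K_c \in L^2_{loc}$ for
$|c|_1 \leq M$. Take $N = 2k$, which can be taken to be $0$ when $M < 1/4$.

The function $\delta^NK_c$ is analytic on $\hfr_{\real,reg}$ by Lemma
\ref{analytic}. Being homogeneous and locally integrable, it is integrable
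against Schwartz functions, and so it represents $\delta^NK_c$ as a tempered
distribution as well.
\end{proof}

\subsection{Braid Group Invariance}\label{braid}

Fix $x_0$, its chamber $\ccal$, and a reflection $s$ in a wall of $\ccal$, with
inward unit normal $\alpha$. Write $[s,Y] = sY - Ys$ for
$Y \in \End_\cplx(\lambda)$.

\begin{lemma}\label{wall}
If $|c|_1 < 1/4$, there is a point $b$ of the open face of $\ccal$ fixed by $s$
such that $[s,K_c(b + t\alpha)] \to 0$ as $t \to 0$.
\end{lemma}

\begin{proof}
Let $J = [s,K_c]$, and let $O \subset \hfr_\real$ be the complement of the
hyperplanes of the reflections $r \neq s$. By Theorem \ref{main}(i),
$K_c \in L^2_{loc}$. By Lemma \ref{equations}(d), the term $r = s$ of Lemma
\ref{equations}(b) disappears on taking the commutator with $s$. So on $O$,
$$\partial_yJ = -\sum_{r \neq s} c_r\frac{\alpha_r(y)}{\alpha_r}\,
[s,\,rK_c + K_cr] \in L^2_{loc}(O).$$
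Thus $J \in H^1_{loc}(O)$. The open face lies in $O$, and $J$ is continuous on
$\hfr_{\real,reg}$. Hence, for almost every $b$ in the face, the function
$t \mapsto J(b + t\alpha)$ extends continuously to $t = 0$. It is odd by Lemma
\ref{equations}(a), so its limit there is $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By Section \ref{KZ} and Remark \ref{unique}, it remains to show that
$$T_{s,\bar c}^\dagger\,K_c(x_0)\,T_{s,c} = K_c(x_0).$$
Both sides are entire in $c$, by Lemma \ref{analytic}. We may therefore assume
$|c|_1 < 1/4$, and choose $b$ as in Lemma \ref{wall}.

On the complex line $z \mapsto b + z\alpha$, flat sections of $\nabla_c$ satisfy
$z\,du/dz = X_c(z)u$, where
$$X_c(z) = \sum_{r \in S} c_r\frac{z\,\alpha_r(\alpha)}{\alpha_r(b + z\alpha)}(r - 1).$$
This function is holomorphic near $0$, and the eigenvalues of
$X_c(0) = c_s(s-1)$ lie in $\{0,-2c_s\}$. By the Frobenius method, the flat
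sections over $\ccal$ are thus given, for small $t > 0$, by
$$u_{c,v}(b + t\alpha) = G_c(t)\,t^{c_s(s-1)}v \qquad (v \in \lambda),$$
with $G_c$ holomorphic and $G_c(0) = \id$. The substitution $r \mapsto srs$
shows that $sX_c(-z)s = X_c(z)$, so $sG_c(-z)s = G_c(z)$ by uniqueness of $G_c$.
Formula \eqref{Ts} now gives
$$T_su_{c,v} = u_{c,\tau_cv}, \qquad \tau_c := s\,e^{\pi ic_s(s-1)}.$$
The same holds for $\bar c$, and $\tau_{\bar c}^\dagger = \tau_c^{-1}$.

By Lemma \ref{analytic}, there is a constant matrix $Y$ such that
$\rho_c\,u_{\bar c,v'}^\dagger K_cu_{c,v} = v'^\dagger Yv$ on $\ccal$.
Evaluating at $x_0$, we see that $Y$ is the matrix, in the new coordinates
$v$ and $v'$, of $\rho_c(x_0)$ times the pairing in (ii). We must therefore
prove $\tau_c^{-1}Y\tau_c = Y$, and for this it suffices that $[s,Y] = 0$.

Write $\rho_c(b + t\alpha) = t^{2c_s}\sigma(t)$, where $\sigma$ is smooth and
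nonzero near $0$. Since $|t^{-c_ss}| \leq t^{-|c_s|}$ for $0 < t \leq 1$,
solving for $K_c$ gives
\begin{align*}
K_c(b + t\alpha)
&= \sigma(t)^{-1}\big(G_{\bar c}(t)^\dagger\big)^{-1}\,
   t^{-c_ss}\,Y\,t^{-c_ss}\,G_c(t)^{-1}\\
&= \sigma(0)^{-1}\,t^{-c_ss}\,Y\,t^{-c_ss} + O(t^{1-2|c_s|}).
\end{align*}
The matrix $[s,Y]$ anticommutes with $s$, so
$t^{-c_ss}[s,Y]t^{-c_ss} = [s,Y]$. It follows that
$[s,K_c(b + t\alpha)] \to \sigma(0)^{-1}[s,Y]$ as $t \to 0^+$. By Lemma
\ref{wall}, $[s,Y] = 0$. This proves (ii), and with it Theorem \ref{main}.
\end{proof}

\section{Further Remarks}\label{remarks}

\subsection{The Range of Square Integrability}
The constant $1/4$ in Theorem \ref{main}(i) cannot be increased uniformly in
$W$ and $\lambda$. For $W$ of order two acting on $\real$, trivial $\lambda$
and real $c < 1/2$, the weight is
$$K_c(x) = \frac{|x|^{-2c}}{2^{1/2-c}\,\Gamma(1/2-c)},$$
which is not locally square integrable at $c = 1/4$.

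\subsection{The Order of the Weight Function}
The proof gives the explicit value $N = 2\lceil 4M^2\rceil + 2$ in Theorem
\ref{main}(i). For $|c|_1 \leq M$ it also shows that $K_c \in H^{-N}_{loc}$,
and that $\delta^{N+j}K_c \in H^j_{loc}$ for every $j \geq 0$. These exponents
involve $W$ and $\lambda$ only through $|c|_1$. We have not tried to optimize
them; in the rank one example above, an exponent linear in $M$ suffices.

\begin{thebibliography}{GGOR}

\bibitem[BCX]{BCX}
A. D. Barbour, V. \v{C}ekanavi\v{c}ius, A. Xia.
\emph{On Stein's method and perturbations.}
ALEA Lat. Am. J. Probab. Math. Stat. 3 (2007), 31--53.

\bibitem[B]{B}
E. Brieskorn.
\emph{Die Fundamentalgruppe des Raumes der regul\"aren Orbits einer endlichen
komplexen Spiegelungsgruppe.}
Invent. Math. 12 (1971), 57--61.

\bibitem[D1]{D1}
C. Dunkl.
\emph{Vector-valued polynomials and a matrix weight function with $B_2$-action.}
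SIGMA 9 (2013), 007.

\bibitem[D2]{D2}
C. Dunkl.
\emph{Vector polynomials and a matrix weight associated to dihedral groups.}
SIGMA 10 (2014), 044.

\bibitem[D3]{D3}
C. Dunkl.
\emph{Orthogonality measure on the torus for vector-valued Jack polynomials.}
SIGMA 12 (2016), 033.

\bibitem[E]{E}
P. Etingof.
\emph{Supports of irreducible spherical representations of rational Cherednik
algebras of finite Coxeter groups.}
Adv. Math. 229 (2012), 2042--2054.

\bibitem[EG]{EG}
P. Etingof, V. Ginzburg.
\emph{Symplectic reflection algebras, Calogero-Moser space, and deformed
Harish-Chandra homomorphism.}
Invent. Math. 147 (2002), 243--348.

\bibitem[EM]{EM}
P. Etingof, X. Ma.
\emph{Lecture notes on Cherednik algebras.}
arXiv:1001.0432.

\bibitem[ES]{ES}
P. Etingof, E. Stoica, with an appendix by S. Griffeth.
\emph{Unitary representations of rational Cherednik algebras.}
Represent. Theory 13 (2009), 349--370.

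\bibitem[EvG]{EvG}
L. C. Evans, R. F. Gariepy.
\emph{Measure Theory and Fine Properties of Functions.}
CRC Press, 1992.

\bibitem[GGOR]{GGOR}
V. Ginzburg, N. Guay, E. Opdam, R. Rouquier.
\emph{On the category $\mathcal O$ for rational Cherednik algebras.}
Invent. Math. 154 (2003), 617--651.

\bibitem[H]{H}
L. H\"ormander.
\emph{The Analysis of Linear Partial Differential Operators I.}
Second edition, Springer, 1990.

\bibitem[RS]{RS}
M. Reed, B. Simon.
\emph{Methods of Modern Mathematical Physics I: Functional Analysis.}
Revised edition, Academic Press, 1980.

\bibitem[SA]{SA}
S. Shelley-Abrahamson.
\emph{The Dunkl weight function for rational Cherednik algebras.}
arXiv:1803.00440. Numbering refers to the version of March 2018.

\bibitem[W]{W}
W. Wasow.
\emph{Asymptotic Expansions for Ordinary Differential Equations.}
Wiley, 1965.

\end{thebibliography}
\end{document}
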